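\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\he}{h_{\mathrm{ex}}}
\newcommand{\np}{\nabla^\perp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lep}{|\log\ep|}
\newcommand{\wk}[1]{\Vert #1\Vert_{L^{2,\infty}}}
\newcommand{\lp}[2]{\Vert #1\Vert_{L^{#2}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hj}{\hat\jmath}
\newcommand{\hm}{\hat\mu}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}[section]

\title{Optimal Lorentz Space Estimates for the Ginzburg-Landau Energy with Applied Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

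\begin{document}
\maketitle

\begin{abstract}
Tice showed that for nearly optimal Ginzburg-Landau configurations with $1\ll n\ll\he$ vortices, the $L^{2,\infty}$ norm of the covariant gradient, after the Meissner current is removed, is of order $n$. We identify the field responsible for this norm and estimate the remainder. Under Tice's assumption on the domain, and for all applied fields up to a fixed fraction of the second critical field, every configuration is within $C(n+1+\Lambda)^{1/2}$ of the mean-field current in $L^{2,\infty}$. Here $n$ is the optimal number of vortices and $\Lambda$ is the excess over the minimal energy. The orders in $n$ and $\Lambda$ are both optimal. We also find the exact constant in Tice's estimate, and prove a version of it with an intrinsic vortex number and no a priori energy bound. The main tool is a lower bound obtained by completing the square on all circles at once, in place of the vortex-ball construction.
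\end{abstract}

\section{Introduction}
We study the Ginzburg-Landau energy
\begin{equation}
G_\ep(u,A)=\frac12\int_\Omega|\nabla_Au|^2+(\curl A-\he)^2+\frac{(1-|u|^2)^2}{2\ep^2}
\end{equation}
of a superconductor in an applied field $\he\ge1$. The domain $\Omega\subset\R^2$ is smooth, bounded and simply connected, a configuration is a pair $(u,A)\in H^1(\Omega,\mathbb C)\times H^1(\Omega,\R^2)$, and $\nabla_A=\nabla-iA$. We write $F_\ep$ for the same functional with $\he=0$. The current and the vorticity are
\[
j(u,A)=(iu,\nabla_Au),\qquad \mu(u,A)=\curl j(u,A)+\curl A .
\]
See \cite{book} for background. Near a vortex $|\nabla_Au|$ behaves like $1/|x|$, so the critical norm for it is
\[
\wk{f}=\sup_{0<|E|<\infty}|E|^{-1/2}\int_E|f|\le\lp f2 .
\]
Throughout, $\np=(-\partial_2,\partial_1)$, the notation $a\ll b$ means $a/b\to0$ as $\ep\to0$, and $c,C$ are positive constants depending only on $\Omega$. Functions in $H^1_0(\Omega)$ are extended by zero.

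\subsection{Results of \cite{tice}}
Let $\xi_0$ and $G_y$ vanish on $\partial\Omega$ and solve $-\Delta\xi_0+\xi_0+1=0$ and $-\Delta G_y+G_y=2\pi\delta_y$. Then $-1<\xi_0<0$ in $\Omega$. Set $S_\Omega(x,y)=G_y(x)+\log|x-y|$ and $A'=A-\he\np\xi_0$. The standing assumption of \cite{tice} is
\begin{itemize}
\item[(P)] $\xi_0$ has a unique minimum point $p$, and $Q=D^2\xi_0(p)$ is positive definite.
\end{itemize}
We will say explicitly when we use it. With $\ell=\sqrt{n/\he}$, the energy of $n$ vortices clustered near $p$ is described by
\[
f_\ep(n)=\frac{\he^2}2\|\xi_0\|_{H^1}^2+\pi n\lep+2\pi n\he\xi_0(p)+\pi n^2S_\Omega(p,p)+\pi(n^2-n)\log\frac1\ell
\]
and by the functional $I(\nu)=-\pi\iint\log|x-y|\,d\nu\,d\nu+\pi\int Qx\cdot x\,d\nu$ on probability measures. By the \emph{ball count} of a $C^1$ configuration we mean the sum $\sum|d_B|$ over the vortex balls of total radius $\he^{-1/2}$ constructed in \cite{st1}; their properties are recalled in Section \ref{sec:balls}. The Lorentz estimate in the main theorem of \cite{tice} reads as follows.

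\begin{thm}[\cite{tice}, Theorem 4]\label{thm:tice}
Assume (P), $10\le\he\le C\lep$, and $F_\ep(u_\ep,A_\ep')\le\ep^{\alpha-1}$ for some $\alpha\in(2/3,1)$. Suppose the ball count $n$ satisfies $1\ll n\ll\he$ and
\begin{equation}\label{hyp}
G_\ep(u_\ep,A_\ep)\le f_\ep(n)+C_0n^2 .
\end{equation}
Then $\frac1n\wk{\nabla_{A_\ep'}u_\ep}\le C_0+C$ for small $\ep$.
\end{thm}

For minimizers in this regime, \cite[Theorem 8]{tice} places $\frac1n\wk{\nabla_{A'}u}$ between $\wk{\nabla G_p}-o(1)$ and $\wk{\nabla G_p}+C+o(1)$. Larger fields are allowed there under an extra hypothesis relating two different ball constructions.

The closest later results that we know of are the following. Serfaty and Tice \cite{st2} proved an $L^{2,\infty}$ bound of order $\sqrt n$ for the current of $n$ point charges, in terms of the Coulombian renormalized energy. For the Ginzburg-Landau energy itself, Sandier and Serfaty \cite{ss1} obtained lower bounds with a bounded error per vortex and local bounds on the current in $L^p$, $p<2$, assuming that the energy is at most $\ep^{-\beta}$ for a small $\beta$. They used these in \cite{ss2} to expand the minimal energy up to $o(n)$. Our aim is to reach the precision $\sqrt n$ for $\nabla_Au$ itself, in the critical space, and without a priori bounds.

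\subsection{The mean-field current}
Set
\begin{equation}\label{rlambda}
r=\he^{-1/2},\qquad\lambda=\frac12\log\frac r\ep .
\end{equation}
As in \cite{ss2}, consider the obstacle problem of maximizing $\he\int\zeta-\frac12\|\zeta\|_{H^1}^2$ among $\zeta\in H_0^1(\Omega)$ with $\zeta\le s$, and let $m=\he+\Delta\zeta-\zeta$. When $s$ decreases from $s_0=\he\max|\xi_0|$ to $0$, the mass of $m$ increases continuously from $0$ to $2\pi\bar n:=\he|\Omega|$. For real $n\in[0,\bar n]$ we denote by $s_n,\zeta_n,m_n$ the objects for which $\int m_n=2\pi n$. For $n>\bar n$ we give them their values at $\bar n$, namely $0,0,\he$. Thus $\zeta_0=-\he\xi_0$, and $H_n:=\zeta_0-\zeta_n$ solves $-\Delta H_n+H_n=m_n$. The mean-field energy of $n$ vortices is
\[
\Psi(n)=\frac12\|\zeta_n\|_{H^1}^2+2\pi\lambda n .
\]
For $\lambda>0$ it is minimal at the number $n_*$ defined by $s_{n_*}=\min(\lambda,s_0)$. We measure the distance from a configuration to the mean-field state by
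\[
\E_n(u,A)=\wk{\nabla_{A'}u+iu\np H_n}^2+\lp{\curl A'-H_n}2^2+\int_\Omega\frac{(1-|u|^2)^2}{\ep^2}.
\]

We also need a vortex number that does not depend on a choice of balls. Let $\Theta_r$ be the set of Lipschitz functions on $\R^2$ that vanish outside $\Omega$ and satisfy $|\theta|\le1$ and $|\nabla\theta|\le1/r$. Define
\[
N(u,A)=\frac1{2\pi}\sup_{\theta\in\Theta_r}\int\theta\,\mu(u,A).
\]
If $\mu$ is replaced by $2\pi\sum d_i\delta_{a_i}$, with the $a_i$ at least $r$ from $\partial\Omega$ and points of opposite sign at least $2r$ apart, this formula returns $\sum|d_i|$.

\subsection{Main results}
Our first result needs neither (P) nor any assumption on the configuration.

\begin{thm}\label{thm:N}
There is $\ep_0(\Omega)>0$ such that for $\ep\le\ep_0$ and $1\le\he\le\ep^{-1/2}$, every configuration satisfies, with $N=N(u,A)$,
\[
G_\ep(u,A)\ge\Psi(N)-C(N+1)+c\,\E_N(u,A).
\]
\end{thm}

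The second gives the sharp form of Theorem \ref{thm:tice}, whose hypotheses are contained in case (a).

\begin{thm}\label{thm:const}
Assume (P), $1\ll n\ll\he$ and \eqref{hyp}, where either
\begin{itemize}
\item[(a)] $n$ is the ball count, $\he\ll\lep^2$, and $F_\ep(u_\ep,A'_\ep)\le\ep^{\alpha-1}$ with $\alpha\in(2/3,1)$; or
\item[(b)] $n=N(u_\ep,A_\ep)$ and $\he\le\ep^{-1/2}$.
\end{itemize}
Then, with $\kappa=(C_0-\min I)_+$,
\begin{gather}
\limsup_{\ep\to0}\frac1n\wk{\nabla_{A_\ep'}u_\ep+iu_\ep\np H_n}\le C\sqrt\kappa,\label{const1}\\
\limsup_{\ep\to0}\Big|\frac1n\wk{\nabla_{A_\ep'}u_\ep}-\wk{\nabla G_p}\Big|\le C\sqrt\kappa .\label{const2}
\end{gather}
\end{thm}

In particular, if $G_\ep\le f_\ep(n)+n^2\min I+o(n^2)$, the normalized norm converges to $\wk{\nabla G_p}$. The third result gives the optimal rate over the whole range of fields.

\begin{thm}\label{thm:min}
There is $c_0(\Omega)>0$ such that the following holds for $1\le\he\le c_0\ep^{-2}$. Let $n=n_*$. Let $L=1$ if (P) holds, and $L=\log(2+\frac{\he}{n+1})$ otherwise. Let $(u,A)$ be any configuration and $\Lambda=G_\ep(u,A)-\min G_\ep$.

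1. We have
\begin{equation}\label{min1}
\E_n(u,A)\le C\big(L(n+1)+\Lambda\big).
\end{equation}

2. For each $M\ge1$ there is $K=K(M,\Omega)$ such that, if $L\le M$, $\Lambda\le Mn$, $n\ge K$ and $\ep^2\he\le1/K$, then
\[
K^{-1}\sqrt n\le\wk{\nabla_{A'}u+iu\np H_n}\le K\sqrt n .
\]
\end{thm}

The dependence on $\Lambda$ is also optimal (Remark \ref{rem:sharp}). For $\he>c_0\ep^{-2}$, comparison with the normal state already gives $\lp{\nabla_Au}2^2\le C\he+2\Lambda$.

One would like \eqref{min1} with $L=1$ in every domain. We obtain this under (P), and in every domain once $n$ is comparable to $\he$. When $n\ll\he$ and $\xi_0$ has several or degenerate minima, we do not know whether the logarithm can be removed.

\subsection{Application to minimizers and to the vorticity}
In \cite{tice} the vorticity is shown to converge weakly-$*$ against functions $f\in H_0^1(\Omega)$ with $\nabla f\in L^{2,1}$, the predual of $L^{2,\infty}$. We get a norm estimate against the same class.

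\begin{cor}\label{cor}
Assume (P) and let $n=n_*$.

1. If $\he\le c_0\ep^{-2}$ and $|u|\le1$, then for every such $f$,
\[
\Big|\int f\,\big(\mu(u,A)-m_n\big)\Big|\le C\sqrt{n+1+\Lambda}\;\|\nabla f\|_{L^{2,1}} .
\]

2. If $n\gg1$ and $\he\ll\ep^{-2}$, minimizers satisfy $\wk{\nabla_{A'}u}=(1+o(1))\wk{\nabla H_n}$, and this lies between $cn$ and $Cn$. If also $n\ll\he$, it equals $n(\wk{\nabla G_p}+o(1))$.
\end{cor}

\subsection{The method}
Everything rests on a lower bound for the energy with a variable background field,
\[
F^m_\ep(u,A)=\frac12\int_\Omega|\nabla_Au|^2+(\curl A-m)^2+\frac{(1-|u|^2)^2}{2\ep^2}.
\]

\begin{thm}\label{thm:jac}
There are universal constants $c,C,C_*>0$ with the following property. Let $0<\ep<r\le1$ be any numbers with $\lambda=\frac12\log\frac r\ep>C_*$, and let $|m|\le r^{-2}$. Then for every configuration and every $\theta\in\Theta_r$,
\[
F_\ep^m(u,A)\ge(\lambda-C_*)\int\theta\,\mu(u,A)+c\,\wk{\nabla_Au}^2-C\ep^2\lambda^4\int|\nabla\theta|^4 .
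\]
\end{thm}

This is a Jacobian estimate of the type introduced by Jerrard and Soner \cite{js}. It loses only a constant per vortex and retains the Lorentz norm. To prove it, we bound the energy below by the squared circulations of the current on all circles, integrated over centers and radii. Most circulations are nearly integer multiples of $2\pi$, and integers satisfy $d^2\ge|d|$.

Several ingredients are borrowed. The representation by circles is a case of Calder\'on's reproducing formula, and is the logarithmic version of the Fefferman-de la Llave decomposition \cite{fl,hs}. The inequality $d^2\ge|d|$ also drives the ball constructions of \cite{j,sa}. Completing the square with a field that is controlled in $L^{2,\infty}$ is the idea of \cite{st1,st2,tice}, and the energy splitting is that of \cite{ss2}. Our upper bound uses stratified random sampling, familiar from discrepancy theory.

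\subsection{Plan}
Section \ref{sec:square} proves Theorem \ref{thm:jac}. Section \ref{sec:split} collects the facts on the obstacle problem, splits the energy, and proves Theorem \ref{thm:N}. Section \ref{sec:upper} gives the matching upper bound. Section \ref{sec:min} proves Theorem \ref{thm:min} and Corollary \ref{cor}. Section \ref{sec:balls} proves Theorem \ref{thm:const}, and is the only place where vortex balls appear.

\section{Square completion on circles}\label{sec:square}
In this section $\ep,r,\lambda,m$ are as in Theorem \ref{thm:jac}, and all constants are universal.

\subsection{Definitions and notation}
Write $\rho=|u|$ and $j=j(u,A)$. Let $v=j/\rho^2$ where $\rho>0$, and $v=0$ elsewhere. Where $u=\rho e^{i\varphi}$ we have $v=\nabla\varphi-A$. Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. We use two truncated currents,
\[
w=\min(1,\rho^2)\,v,\qquad\hj=\psi(\rho)\,v,
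\]
both extended by zero outside $\Omega$, and the modified vorticity
\[
\hm=\curl\hj+\curl A=\psi'(\rho)\nabla\rho\wedge v+(1-\psi(\rho))\curl A .
\]
The energy density not accounted for by $w$ is
\[
q=\frac12|\nabla\rho|^2+\frac12\min(1,\rho^2)\,|1-\rho^2|\,|v|^2+\frac12(\curl A-m)^2+\frac{(1-\rho^2)^2}{4\ep^2}.
\]
Indeed, since $|\nabla_Au|^2=|\nabla\rho|^2+\rho^2|v|^2$,
\begin{equation}\label{FD}
F_\ep^m(u,A)=\frac12\lp w2^2+D,\qquad D:=\int_\Omega q .
\end{equation}
We also have $|w|+|\hj|\le C|\nabla_Au|$ and $|\nabla_Au|\le|w|+\sqrt{2q}$. Set
\[
X=\wk{\nabla_Au}^2+D .
\]
The objects $w,\hj\in L^2$, $\hm\in L^1$, $D$ and $X$ depend continuously on $(u,A)\in H^1\times H^1$. So in proving inequalities between them we may assume $u\in C^1(\overline\Omega)$, and we do so in this section.

\begin{lem}\label{lem:point}
1. We have $|\hm|\le Cq$, and $\hm=0$ where $\rho\ge1/2$.

2. We have $|\hj-w|+|\hj-j|\le C\ep^{1/2}q^{3/4}$.

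3. Let $B$ be a closed disc in $\Omega$. If $\rho\ge1/2$ on $\partial B$, then $\int_B\hm=2\pi\deg(u,\partial B)$. If not, and the radius is at least $\ep$, then $\int_{\partial B}q\ge c/\ep$.
\end{lem}
\begin{proof}
Where $\rho<1/2$ we have $q\ge c\ep^{-2}$, $|\nabla\rho|^2+\rho^2|v|^2\le Cq$, and $|\curl A|\le\sqrt{2q}+r^{-2}\le Cq$. Since $|\psi'(\rho)|\le C\rho$, the first item follows.

Treating $\rho<1/2$ and $\rho\ge1/2$ separately, we find
\[
|\hj-w|+|\hj-j|\le C\min(1,\rho)\,|1-\rho^2|\,|v|\le C|1-\rho^2|^{1/2}q^{1/2}.
\]
As $|1-\rho^2|\le2\ep q^{1/2}$, this gives the second item.

If $\rho\ge1/2$ on $\partial B$, then $\hj+A=\nabla\varphi$ there, and Stokes' theorem gives the degree. Otherwise there are two possibilities. If $\rho\le3/4$ on all of $\partial B$, the potential term gives the bound. If not, $\rho$ passes from $1/2$ to $3/4$ along $\partial B$, and we use $q\ge|\nabla\rho|\,|1-\rho^2|/(\sqrt2\,\ep)$.
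\end{proof}

\subsection{The circulation operator}
For $g\in L^2(\R^2,\R^2)$ define
\[
Tg(x,t)=\frac1{2\pi}\int_{\partial B(x,t)}g\cdot\tau=\frac t{2\pi}\int_{\mathbb S^1}g(x+t\omega)\cdot\omega^\perp\,d\omega .
\]
Let $\mathcal H=L^2(\R^2\times(0,\infty),t^{-3}dx\,dt)$.

\begin{lem}\label{lem:T}
We have $\|Tg\|_{\mathcal H}^2\le\frac12\lp g2^2$. If $\sigma\in\mathcal H$ satisfies $|\sigma|\le1$ and $|\{\sigma(\cdot,t)\ne0\}|\le Mt^2$ for all $t$, then $\wk{T^*\sigma}\le2\sqrt M$.
\end{lem}
\begin{proof}
The Fourier transform of $Tg(\cdot,t)$ is $itJ_1(t|\xi|)\,\hat g(\xi)\cdot\xi^\perp/|\xi|$, where $J_1$ is the Bessel function. Since $\int_0^\infty J_1(s)^2\,ds/s=\frac12$, Plancherel's theorem gives the first claim.

If $|g|\le\mathbf 1_E$, then $|Tg|\le t$ and $\int|Tg(x,t)|\,dx\le t|E|$. Hence
\[
\Big|\int g\cdot T^*\sigma\Big|\le\int_0^\infty\min(Mt^2,|E|)\,\frac{dt}{t^2}=2\sqrt{M|E|}.\qedhere
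\]
\end{proof}

\subsection{Lower bounds at one scale}
For $x\in\Omega_t:=\{x\in\Omega:\dist(x,\partial\Omega)>t\}$ let
\[
d_t(x)=\frac1{2\pi}\int_{B(x,t)}\hm,\qquad S_t=\{x\in\Omega_t:|d_t(x)|\ge1\},\qquad\eta(t)=\Big(\frac\ep t\Big)^{1/2}+\frac tr .
\]

\begin{lem}\label{lem:scale}
For $\ep\le t\le r$ and $\theta\in\Theta_r$ we have $|S_t|\le Ct^2D$ and
\begin{gather}
\int_{S_t}|d_t-Tw(\cdot,t)|\le C\eta(t)\,t^2D,\label{sc1}\\
\int_{S_t}|d_t|\ge\frac{t^2}2\int\theta\hm-C\eta(t)\,t^2D .\label{sc2}
\end{gather}
\end{lem}
\begin{proof}
By Fubini's theorem and Lemma \ref{lem:point}, $|S_t|\le\int_{\Omega_t}|d_t|\le\frac{t^2}2\lp\hm1\le Ct^2D$. By Stokes' theorem,
\[
d_t(x)-Tw(x,t)=T(\hj-w)(x,t)+\frac1{2\pi}\int_{B(x,t)}(\curl A-m)+\frac1{2\pi}\int_{B(x,t)}m .
\]
H\"older's inequality, applied to each translate, bounds the left side of \eqref{sc1} by
\[
t\,|S_t|^{1/4}\lp{\hj-w}{4/3}+t^2|S_t|^{1/2}\lp{\curl A-m}2+t^2r^{-2}|S_t| .
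\]
Since $\lp{\hj-w}{4/3}\le C\ep^{1/2}D^{3/4}$, this is at most $Ct^2D\,((\ep/t)^{1/2}+t+t^2/r^2)$. This proves \eqref{sc1}.

The function $\theta_t=\sgn(\theta)(|\theta|-t/r)_+$ vanishes outside $\Omega_t$, and its mean over $B(y,t)$ is within $2t/r$ of $\theta(y)$. Therefore
\[
\int_{\Omega_t}|d_t|\ge\int\theta_t\,d_t\ge\frac{t^2}2\Big(\int\theta\hm-\frac{2t}r\lp\hm1\Big).
\]
On $\Omega_t\setminus S_t$ we have $|d_t|<1$. By Lemma \ref{lem:point}, $d_t(x)$ is an integer, and thus zero on this set, unless $\int_{\partial B(x,t)}q\ge c/\ep$. Since $\int_{\Omega_t}\int_{\partial B(x,t)}q\le2\pi tD$, the exceptional centers have measure at most $C\ep tD$. This proves \eqref{sc2}.
\end{proof}

\subsection{Synthesis: lower bounds at all scales}
\begin{prop}\label{prop:main}
If $C_*$ is a large enough universal constant and $\lambda>C_*$, then for every $\theta\in\Theta_r$,
\begin{gather}
F_\ep^m(u,A)\ge(\lambda-C_*)\int\theta\hm+cX,\label{main}\\
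\int\theta\hm\le C\sqrt D\,\wk{\nabla_Au}+C(\ep/r)^{1/3}D.\label{reverse}
\end{gather}
\end{prop}
\begin{proof}
Let $K=e^{C_*}$, so that $K\ep<r/K$. Define $\sigma(x,t)=\sgn d_t(x)$ if $K\ep<t<r/K$ and $x\in S_t$, and $\sigma=0$ otherwise. We complete the square with $Y=2T^*\sigma$. By Lemma \ref{lem:T},
\begin{align*}
\frac12\lp w2^2-\frac12\lp{w-Y}2^2&=2\langle Tw,\sigma\rangle_{\mathcal H}-2\lp{T^*\sigma}2^2\ge2\langle Tw,\sigma\rangle_{\mathcal H}-\|\sigma\|_{\mathcal H}^2\\
&\ge\int_{K\ep}^{r/K}\int_{S_t}\big(2|d_t|-1-2|d_t-Tw|\big)\,dx\,\frac{dt}{t^3}.
\end{align*}
On $S_t$ we have $2|d_t|-1\ge|d_t|$. Also $\int_{K\ep}^{r/K}\eta(t)\,dt/t\le3K^{-1/2}$. By Lemma \ref{lem:scale}, the last line is therefore at least
\[
\frac12\log\frac r{K^2\ep}\int\theta\hm-CK^{-1/2}D .
\]
Fix $K$ so that $CK^{-1/2}\le1/2$. Then \eqref{FD} gives
\[
F_\ep^m(u,A)\ge(\lambda-C_*)\int\theta\hm+\frac12\lp{w-Y}2^2+\frac12D .
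\]
Lemmas \ref{lem:T} and \ref{lem:scale} give $\wk Y\le C\sqrt D$. Hence $\wk{\nabla_Au}\le\lp{w-Y}2+C\sqrt D$, and \eqref{main} follows.

For \eqref{reverse}, the definition of the norm gives $\int_{S_t}|Tw|\le t|S_t|^{1/2}\wk w$. Combine this with Lemma \ref{lem:scale} at $t=\ep^{1/3}r^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
Since $\mu(u,A)-\hm=\curl(j-\hj)$, Lemma \ref{lem:point} gives
\[
\lambda\Big|\int\theta\,(\mu(u,A)-\hm)\Big|\le C\lambda\ep^{1/2}\lp{\nabla\theta}4D^{3/4}.
\]
Apply Young's inequality and \eqref{main}.
\end{proof}

\section{The obstacle problem and energy splitting}\label{sec:split}
From now on $r$ and $\lambda$ are given by \eqref{rlambda}. We first record the properties of the mean-field states, and then reduce $G_\ep$ to the functional of the previous section.

\subsection{Properties of the mean-field states}
We use the standard theory of the obstacle problem \cite{ks}; see also \cite{book,ss2}. For $0\le s\le s_0$ the solution lies in $W^{2,3}(\Omega)$ and satisfies
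\[
0\le\zeta\le\max\zeta=s,\qquad m=(\he-s)\mathbf 1_{\{\zeta=s\}}.
\]
By the comparison principle, both $\zeta$ and $s-\zeta$ are nondecreasing in $s$. Consequently $m$ is nonincreasing in $s$, and $\zeta$ and $\int m$ are continuous in $s$. As $m$ determines $\zeta$, and hence $s$, the mass is strictly monotone. This justifies the parametrization by $n$.

\begin{lem}\label{lem:obs}
There is $C_1=C_1(\Omega)\ge1$ such that the following hold for $k,n\in[0,\bar n]$.
\begin{itemize}
\item[(a)] $\lp{\nabla\zeta_n}\infty\le C_1\sqrt{\he s_n}\le C_1\he$. In particular $\zeta_n/(s+C_1^2)\in\Theta_r$ for all $s\ge s_n$.
\item[(b)] $\he\le C(n+s_n)$ and $\wk{\nabla H_n}\ge cn$.
\item[(c)] $\lp{\nabla H_n}\infty\le C\sqrt{n\he}$. If $a=n-k>0$, then
\[
\wk{\nabla(H_n-H_k)}+\lp{H_n-H_k}2\le Ca,\qquad 0\le s_k-s_n\le Ca\log(2+\he/a).
\]
\item[(d)] $\Psi(k)\ge\Psi(n)+2\pi(\lambda-s_n)(k-n)$.
\item[(e)] Under (P), $|x-p|\le C\sqrt{n/\he}$ for $x\in\supp m_n$.
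\end{itemize}
\end{lem}
\begin{proof}
(a) We have $|\Delta\zeta_n|\le\he$. Now use the inequality $\lp{\nabla\zeta}\infty^2\le C\lp{\Delta\zeta}\infty\lp\zeta\infty$, valid for functions vanishing on $\partial\Omega$ \cite[Lemma A.2]{bbh}.

(b) Integration by parts gives $\int H_n=\int|\xi_0|m_n\le2\pi n$. So $\he\int|\xi_0|=\int(\zeta_n+H_n)\le s_n|\Omega|+2\pi n$, which is the first claim. It follows that if $n\le\delta\he$, with $\delta=\delta(\Omega)$ small, then $\he|\xi_0|\ge\zeta_n=s_n\ge c\he$ on $\supp m_n$. Thus $\int H_n\ge cn$. This extends to $\delta\he\le n\le\bar n$ because $H_n$ increases with $n$. Finally, $\int H_n\le C\lp{\nabla H_n}1\le C\wk{\nabla H_n}$.

(c) We have $H_n-H_k=\frac1{2\pi}\int G_y\,(m_n-m_k)(y)\,dy$, where $0\le m_n-m_k\le\he$ has mass $2\pi a$. Also $s_k-s_n\le\lp{H_n-H_k}\infty$ and $H_0=0$. All the claims then follow from the bounds $0\le G_y(x)\le C\log(2+|x-y|^{-1})$ and $|\nabla G_y(x)|\le C/|x-y|$.

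(d) By convexity,
\[
\tfrac12\|\zeta_k\|_{H^1}^2-\tfrac12\|\zeta_n\|_{H^1}^2\ge\langle\zeta_n,\zeta_k-\zeta_n\rangle_{H^1}=\int\zeta_n(m_n-m_k)\ge2\pi s_n(n-k).
\]

(e) For $x\in\supp m_n$ we have $\zeta_n(x)\ge\zeta_n(p)$. Hence
\[
c\he|x-p|^2\le\zeta_0(p)-\zeta_0(x)\le H_n(p)-H_n(x)\le C\sqrt{n\he}\,|x-p| .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:asym}
Assume (P) and $1\ll n\ll\he$. Then
\[
\wk{\nabla H_n}=n\big(\wk{\nabla G_p}+o(1)\big),\qquad\Psi(n)\ge f_\ep(n)+n^2\min I-o(n^2).
\]
\end{lem}
\begin{proof}
Near $p$, the map $y\mapsto S_\Omega(\cdot,y)$ is continuous into $C^1(\overline\Omega)$. Extend $\nabla G_y$ by zero. As $y\to p$, the difference $\nabla G_y(\cdot+y-p)-\nabla G_p$ is uniformly bounded and tends to zero almost everywhere, hence in $L^2(\R^2)$. So $\wk{\nabla G_y}\to\wk{\nabla G_p}$.

Now $H_n/n$ is an average of the $G_y$ over $\supp m_n$, which shrinks to $p$. Minkowski's inequality gives the upper bound on $\wk{\nabla H_n}$. The lower bound follows from Fatou's lemma, since $\nabla H_n/n\to\nabla G_p$ away from $p$.

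Let $\nu$ be the image of $m_n/(2\pi n)$ under $x\mapsto(x-p)/\ell$. It is a probability measure supported in a fixed disc. Expanding $\xi_0$ and $S_\Omega$ at $p$,
\begin{align*}
\tfrac12\|\zeta_n\|_{H^1}^2&=\tfrac12\he^2\|\xi_0\|_{H^1}^2+\he\int\xi_0m_n+\tfrac12\int H_nm_n\\
&=\tfrac12\he^2\|\xi_0\|_{H^1}^2+2\pi n\he\xi_0(p)+\pi n^2\Big(\log\frac1\ell+S_\Omega(p,p)\Big)+n^2I(\nu)+o(n^2).
\end{align*}
It remains to add $2\pi\lambda n=\pi n\lep-\pi n\log\frac1\ell-\frac\pi2n\log n$.
\end{proof}

\subsection{Energy splitting}
Given $(u,A)$, let $A_n=A+\np\zeta_n$. Then
\[
\nabla_{A_n}u=\nabla_{A'}u+iu\np H_n,\qquad\curl A_n-m_n=\curl A'-H_n .
\]
Since $0\le m_n\le r^{-2}$, Section \ref{sec:square} applies to $(u,A_n)$ with $m=m_n$. We write $F_n,\hj_n,\hm_n,D_n,X_n$ for the resulting energy and associated quantities. Note that $\E_n\le CX_n$.

Three elementary facts will be used repeatedly. First,
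\begin{equation}\label{gauge}
\mu(u,A)=\mu(u,A_n)+\curl\big((|u|^2-1)\np\zeta_n\big).
\end{equation}
Second, $\hm_n-m_n=\curl\hj_n+(\curl A_n-m_n)$, so for $\theta\in\Theta_r$,
\begin{equation}\label{test}
\Big|\int\theta(\hm_n-m_n)\Big|\le C\lp{\nabla\theta}\infty\wk{\nabla_{A_n}u}+C\sqrt{D_n}.
\end{equation}
Third, since $\lp{\nabla H_n}\infty\le C\he$,
\begin{equation}\label{triangle}
\big|\wk{\nabla_{A'}u}-\wk{\nabla H_n}\big|\le\wk{\nabla_{A_n}u}+C\he\lp{1-|u|^2}2 .
\end{equation}

\begin{lem}\label{lem:split}
For all $n\ge0$,
\begin{equation}\label{split}
G_\ep(u,A)=\Psi(n)-2\pi(\lambda-s_n)n+F_n-\int\zeta_n\hm_n+R_n,
\end{equation}
where $|R_n|\le C\big(a_n^{1/4}D_n^{3/4}+a_n^{1/2}D_n^{1/2}\big)$ and $a_n=\ep^2\int|\nabla\zeta_n|^4$.
\end{lem}
\begin{proof}
Expand the squares in $G_\ep$ using
\[
\nabla_Au=\nabla_{A_n}u+iu\np\zeta_n,\qquad\curl A-\he=(\curl A_n-m_n)-\zeta_n .
\]
After one integration by parts,
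\[
G_\ep(u,A)=\tfrac12\|\zeta_n\|_{H^1}^2+\int\zeta_nm_n+F_n-\int\zeta_n\,\mu(u,A_n)+\frac12\int(|u|^2-1)|\nabla\zeta_n|^2 .
\]
Here $\int\zeta_nm_n=2\pi s_nn$. The last term is at most $Ca_n^{1/2}D_n^{1/2}$ in absolute value. By Lemma \ref{lem:point}, replacing $\mu(u,A_n)$ by $\hm_n$ costs at most $Ca_n^{1/4}D_n^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Take $n=N(u,A)$, and $\ep_0$ so small that $\lambda>C_*$. Put $Z=D_n^{3/4}+D_n^{1/2}$. Since $\lp{\nabla\zeta_n}\infty\le C\ep^{-1/2}$, we have $|R_n|\le CZ$. By \eqref{gauge} and Lemma \ref{lem:point}, every Lipschitz $\phi$ vanishing on $\partial\Omega$ satisfies
\[
\Big|\int\phi\,(\mu(u,A)-\hm_n)\Big|\le C\ep^{1/2}\lp{\nabla\phi}\infty Z .
\]
The right side is at most $CZ$ for $\phi=\zeta_n$, and also for $\phi=\lambda\theta$ with $\theta\in\Theta_r$. Taking the supremum over $\theta$ in \eqref{main} therefore gives
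\[
F_n\ge2\pi(\lambda-C_*)N+cX_n-CZ .
\]
Lemma \ref{lem:obs}(a) and the definition of $N$ give $\int\zeta_n\hm_n\le2\pi(s_n+C_1^2)N+CZ$. Insert both bounds in \eqref{split}, and absorb $CZ$ into $cX_n$ by Young's inequality.
\end{proof}

\section{A matching upper bound}\label{sec:upper}
We build a competitor by cutting $m_n$ into pieces of mass $2\pi$ and placing one vortex at random in each piece. No regularity of the free boundary is needed.

\begin{prop}\label{prop:upper}
Let $\ep\le r$. Then $\min G_\ep\le\Psi(0)$. If $1\le n\le\bar n$ is an integer and $\supp m_n$ lies in a square of side $R$, then
\[
\min G_\ep\le\Psi(n)+Cn\log(2+\he R^2/n).
\]
\end{prop}
\begin{proof}
For $n=0$ take $u=1$ and $A=-\np\zeta_0$. Now let $n\ge1$. Write $\chi=\mathbf 1_{B(0,\ep)}/(\pi\ep^2)$, and let $\|\cdot\|_{-1}$ be the norm dual to that of $H^1_0(\Omega)$.

\emph{Step 1.} Given points $x_1,\dots,x_n$, let $\nu=2\pi\sum\chi(\cdot-x_i)$ and $U=\frac1{2\pi}\log|\cdot|*\nu$. Let $z\in H_0^1(\Omega)$ solve $-\Delta z+z=\he-\nu$. Define
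\[
A=\np(U-z),\qquad u=\varrho\prod_i\frac{x-x_i}{|x-x_i|},\qquad\varrho=\min\Big(1,\big(\ep^{-1}\min_i|x-x_i|-1\big)_+\Big).
\]
Then $\curl A-\he=-z$. Where $\varrho>0$, the gradient of the phase of $u$ is $\np U$. Hence
\[
G_\ep(u,A)\le\tfrac12\|z\|_{H^1}^2+Cn=\tfrac12\|\he-\nu\|_{-1}^2+Cn .
\]

\emph{Step 2.} Cover the square by $M\le(1+R/r)^2$ squares of side $r$, ordered so that consecutive ones are adjacent. Going through them in order, write $m_n=2\pi\sum_{i=1}^n\nu_i$, where each $\nu_i$ is a probability measure supported on $k_i$ consecutive squares and $\sum k_i\le M+n$.

Choose the $x_i$ independently with laws $\nu_i$, and let $x_i'$ be independent copies. The mean of $\nu$ is $m_n*\chi$, so
\begin{equation}\label{var}
\mathbb E\,\tfrac12\|\he-\nu\|_{-1}^2=\tfrac12\|\he-m_n*\chi\|_{-1}^2+\pi^2\sum_i\mathbb E\,\|\chi(\cdot-x_i)-\chi(\cdot-x_i')\|_{-1}^2 .
\end{equation}
For $g$ of mean zero on $\R^2$ we have $\|g\|_{-1}^2\le-\frac1{2\pi}\iint\log|x-y|\,g(x)g(y)$. This gives
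\[
\|\chi(\cdot-x_i)-\chi(\cdot-x_i')\|_{-1}^2\le\frac1\pi\log\frac{|x_i-x_i'|+2\ep}\ep+C\le\frac1\pi\log\frac{k_ir}\ep+C .
\]
By concavity of the logarithm, the last term of \eqref{var} is at most $2\pi\lambda n+\pi n\log(1+M/n)+Cn$.

\emph{Step 3.} The first term on the right of \eqref{var} equals
\[
\tfrac12\|\zeta_n\|_{H^1}^2+\int(\zeta_n-\zeta_n*\chi)\,m_n+\tfrac12\|m_n-m_n*\chi\|_{-1}^2 .
\]
Since $\zeta_n\ge0$, its extension by zero satisfies $\Delta\zeta_n\ge-\he$ in $\R^2$. So $\zeta_n-\zeta_n*\chi\le C\ep^2\he\le C$. Also $\|m_n-m_n*\chi\|_{-1}^2\le\ep^2\lp{m_n}2^2\le2\pi n$. The last two terms are thus at most $Cn$. Some choice of the points does at least as well as the mean.
\end{proof}

\section{The case of almost minimizers}\label{sec:min}
We now compare the lower and upper bounds. The only delicate point is that $n_*$ need not be an integer. Rounding it costs up to $\log\he$, which matters when there are few vortices.

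\begin{proof}[Proof of Theorem \ref{thm:min}]
By density we may assume $u\in C^1(\overline\Omega)$. Choose $c_0$ so that $\lambda\ge2(C_*+C_1^2)$. Since $s_n\le\lambda$, Lemma \ref{lem:obs}(b) gives
\begin{equation}\label{hn}
\he\le C(n+\lambda)\le C\lambda(n+1).
\end{equation}
Proposition \ref{prop:upper} and Lemma \ref{lem:obs}(e) give
\begin{equation}\label{up}
\min G_\ep\le\Psi(k)+CL(n+1)\quad\text{for every integer }0\le k\le\min(n+1,\bar n).
\end{equation}

\emph{Step 1: a lower bound.} Let $0\le k\le\min(n+1,\bar n)$ be a real number with $a_k\le C(n+1)$. Suppose $\phi$ is such that $\theta=\phi/(\lambda+C_1^2)$ belongs to $\Theta_r$ and
\begin{equation}\label{cond}
\lp{\nabla\theta}\infty^2\le C(n+1),\qquad\int(\phi-\zeta_k)\hm_k\ge2\pi(\lambda-s_k)k .
\end{equation}
By \eqref{main} and \eqref{test},
\[
F_k\ge\int\phi\hm_k-(C_*+C_1^2)\int\theta\hm_k+cX_k\ge\int\phi\hm_k-Ck-C\sqrt{(n+1)X_k}+cX_k .
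\]
Lemma \ref{lem:split} and Young's inequality then yield
\begin{equation}\label{low}
G_\ep(u,A)\ge\Psi(k)+cX_k-C(n+1).
\end{equation}

\emph{Step 2: the choice $k=n$.} Take $\phi=\zeta_n$. We have $(\lambda-s_n)n=0$, so Lemma \ref{lem:obs}(a) and \eqref{hn} give $\theta\in\Theta_r$ and \eqref{cond}. Since $\ep^2\he=e^{-4\lambda}$, we also have
\[
a_n\le C\ep^2\he^2\lambda^2\le Ce^{-4\lambda}\lambda^3(n+1)\le C(n+1).
\]
Thus \eqref{low} holds with $k=n$. By Lemma \ref{lem:obs}(c) and (d), $\Psi(\lfloor n\rfloor)-\Psi(n)\le C\log(2+\he)$, and this difference vanishes if $n=0$. Together with \eqref{up} we get
\begin{equation}\label{rough}
X_n\le C\big(L(n+1)+\Lambda+\mathbf 1_{n>0}\log(2+\he)\big).
\end{equation}
If (P) fails, then $\log(2+\he)\le L(n+1)$, because $x\log(2+\he/x)$ is increasing. So \eqref{min1} is proved unless (P) holds, $n>0$, $n+\Lambda\le\log\he$, and $\he$ exceeds a large constant depending on $\Omega$.

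\emph{Step 3: rounding towards the true degree.} Consider this remaining case. Now $\lambda=s_n\le\he$, and \eqref{hn} gives $\he\le C\lambda$. Hence $\ep\le e^{-c\he}$. Moreover $D_n\le C\log\he$ by \eqref{rough}, and $s_0-\lambda\le C\log^2\he$ by Lemma \ref{lem:obs}(c). Fix $\delta=\dist(p,\partial\Omega)/3$. By (P), for large $\he$ we have $\zeta_0\le\lambda$ outside $B(p,\delta)$.

By Lemma \ref{lem:point}, for all $t\in(\delta,2\delta)$ outside a set of measure $C\ep D_n\le\delta/2$, we have $|u|\ge1/2$ on $\partial B(p,t)$ and $|\deg(u,\partial B(p,t))|\le CD_n$. So a single value $d\in\mathbb Z$ of the degree is taken on a measurable set $J$ of such radii with $|J|\ge c/\log\he$.

Let $k=\lceil n\rceil$ if $d\ge n$, and $k=\lfloor n\rfloor$ otherwise. Since $d$ is an integer and $s_k$ decreases with $k$,
\[
(\lambda-s_k)(d-k)\ge0 .
\]
Also $|\lambda-s_k|\le C\log\he$ and $a_k\le C$. Define
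\[
\beta(x)=\frac{|J\cap(|x-p|,\infty)|}{|J|},\qquad\phi=\zeta_k+(\lambda-s_k)\beta .
\]
By Fubini's theorem and Lemma \ref{lem:point}, $\int\beta\hm_k=2\pi d$. This gives the second inequality in \eqref{cond}.

We check the conditions on $\theta$. If $s_k\le\lambda$, then $0\le\phi\le\lambda$. If $s_k>\lambda$, then $\phi\le\lambda$ in $B(p,\delta)$, where $\beta=1$. Outside that disc $\phi\le\zeta_0\le\lambda$, and everywhere $\phi\ge-C\log\he\ge-\lambda$. Finally $|\nabla\phi|\le C\he+C\log^2\he\le C\lambda$. So $|\nabla\theta|\le C$, and $\theta\in\Theta_r$ for large $\he$.

Now \eqref{low} and \eqref{up} hold for the same integer $k$. Hence $X_k\le C(n+1+\Lambda)$. By Lemma \ref{lem:obs}(c),
\begin{equation}\label{transfer}
\wk{u\nabla(H_n-H_k)}+\lp{H_n-H_k}2\le C+C\ep\he\sqrt{D_k}\le C .
\end{equation}
This completes the proof of \eqref{min1}.

\emph{Step 4: the second assertion.} The upper bound follows from \eqref{min1}. For the lower bound, let $k$ be the integer of Step 3 in the case treated there, and $k=n$ otherwise. In both cases $X_k\le C_Mn$, where $C_M$ depends on $M$ and $\Omega$, and $s_k\ge\lambda/2\ge C_1^2$.

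The function $\theta=\zeta_k/(s_k+C_1^2)$ lies in $\Theta_r$. It satisfies $\int\theta m_k\ge\pi k$, and $\lp{\nabla\theta}\infty^2\le Cn$ by \eqref{hn}. So \eqref{test} and \eqref{reverse} give
\[
\pi k\le C_M\Big(\sqrt n\,\wk{\nabla_{A_k}u}+\sqrt n+(\ep^2\he)^{1/6}n\Big).
\]
For $K$ large this forces $\wk{\nabla_{A_k}u}\ge\sqrt n/C_M$. If $k\ne n$, we conclude by \eqref{transfer}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $(u,A)$ be a minimizer, with $\ep^2\he$ small. Then $|u|\le1$, and $\int|u|^2\ge|\Omega|/2$ by \eqref{min1}. By minimality, the configuration $(ue^{itx_1},A)$ has excess exactly $\Lambda=\frac{t^2}2\int|u|^2$. By the triangle inequality,
\[
\wk{\nabla_{A_n}(ue^{itx_1})}\ge c\sqrt\Lambda-C\sqrt{L(n+1)} .
\]
So the term $\Lambda$ in \eqref{min1} cannot be replaced by one of smaller order.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{gauge},
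\[
\mu(u,A)-m_n=\curl\big(j(u,A_n)+(|u|^2-1)\np\zeta_n\big)+(\curl A'-H_n).
\]
We have $|j(u,A_n)|\le|\nabla_{A_n}u|$ and $\ep\lp{\nabla\zeta_n}\infty\le Ce^{-2\lambda}\sqrt\lambda\le C$. The first item follows from \eqref{min1} and the duality between $L^{2,1}$ and $L^{2,\infty}$.

For minimizers, the right side of \eqref{triangle} is at most $C(1+\ep\he)\sqrt n$. This is $o(n)$, since $\ep\he\le Ce^{-2\lambda}\sqrt{n+\lambda}$ by \eqref{hn}. Lemmas \ref{lem:obs} and \ref{lem:asym} now give the second item.
\end{proof}

\section{The case of a priori upper bounds by $f_\ep$}\label{sec:balls}
It remains to prove Theorem \ref{thm:const}. Case (b) is immediate. By \eqref{hyp} and Lemma \ref{lem:asym},
\begin{equation}\label{excess}
G_\ep(u,A)-\Psi(n)\le\kappa n^2+o(n^2).
\end{equation}
Theorem \ref{thm:N} then gives $\E_n\le C\kappa n^2+o(n^2)$, which implies \eqref{const1}. Then \eqref{const2} follows from \eqref{triangle} and Lemma \ref{lem:asym}.

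In case (a) the number $n$ is defined through the balls of \cite{st1}, so we need their properties. By \cite[Theorems 1 and 2]{st1}, applied to $(u,A')$, they form a finite disjoint collection $\mathcal B$ of closed discs of total radius $r$. The set $V=\Omega_\ep\cap\bigcup_{\mathcal B}B$ contains every point of $\Omega_\ep$ where $||u|-1|\ge\ep^{\alpha/4}$. Let $d_B=\deg(u,\partial B)$ if $B\subset\Omega_\ep$, and $d_B=0$ otherwise, so that $n=\sum|d_B|$. Then, with universal constants,
\begin{multline}\label{st}
\frac12\int_V|\nabla_{A'}u|^2+\frac{(1-|u|^2)^2}{2\ep^2}+r^2(\curl A')^2\\
\ge c\,\|\nabla_{A'}u\|_{L^{2,\infty}(V)}^2+\pi n\Big(\log\frac r{n\ep}-C\Big)-\pi\sum d_B^2 .
\end{multline}

\begin{proof}[Proof of Theorem \ref{thm:const}, case (a)]
Write $s=s_n$ and $\lambda'=\lambda-C_*$. Lemma \ref{lem:obs}(b) gives $c\he\le s\le\he$. The a priori bound gives $D_n\le F_n\le C\ep^{\alpha-1}$. Hence $R_n=o(1)$ and $\he\lp{1-|u|^2}2=o(1)$. By \eqref{split} and \eqref{excess}, which holds here too,
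\begin{equation}\label{b1}
F_n-\int\zeta_n\hm_n\le2\pi(\lambda-s)n+\kappa n^2+o(n^2).
\end{equation}

\emph{Step 1: an upper bound on $F_n$.} Let $\gamma=3C_1\sqrt{\he}$. Then $\gamma\ll s$, and $\gamma\ll\lambda$ because $\he\ll\lep^2$. By Lemma \ref{lem:obs}(a), the values of $\zeta_n$ on the balls and outside $\Omega_\ep$ lie in a set $Z\subset[0,s]$ of measure exactly $\gamma$.

Put $\phi=|Z\cap[0,\zeta_n]|$. Then $\phi/\gamma\in\Theta_r$, so \eqref{main} gives $\int\phi\hm_n\le\gamma F_n/\lambda'$. The function $\zeta_n-\phi$ equals a constant $b_B\in[0,s-\gamma]$ on each ball. It vanishes outside $\Omega_\ep$, and therefore on every ball not contained in $\Omega_\ep$. Since $\hm_n=0$ on $\Omega_\ep\setminus V$, Lemma \ref{lem:point} gives
\[
\int(\zeta_n-\phi)\hm_n=2\pi\sum b_Bd_B=2\pi(s-\gamma)n-2\pi P,
\]
where $P=\sum\big((s-\gamma)|d_B|-b_Bd_B\big)$ is a sum of nonnegative terms. Inserting this in \eqref{b1},
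\[
(1-\gamma/\lambda')(F_n-2\pi\lambda'n)+2\pi P\le\kappa n^2+o(n^2).
\]
As $\gamma/\lambda'\to0$, we obtain
\begin{equation}\label{b2}
F_n+2\pi P\le2\pi\lambda n+\kappa n^2+o(n^2).
\end{equation}

\emph{Step 2: a lower bound on $F_n$.} Let $y=\|\nabla_{A'}u\|_{L^{2,\infty}(V)}$. We have $|V|\le\pi r^2$, so $\lp{\nabla H_n}\infty|V|^{1/2}\le C\sqrt n$ by Lemma \ref{lem:obs}(c). Writing $|u|\le1+|1-|u|^2|$, we deduce
\[
\int_V|u|\,|\nabla H_n|\,|\nabla_{A'}u|\le C\sqrt n\,y+o(1),\qquad\|u\nabla H_n\|_{L^2(V)}\le C\sqrt n .
\]
Moreover,
\begin{gather*}
|\nabla_{A_n}u|^2\ge|\nabla_{A'}u|^2-2|u|\,|\nabla H_n|\,|\nabla_{A'}u|,\\
\tfrac12r^2(\curl A')^2\le\tfrac14(\curl A_n-m_n)^2+r^2H_n^2,
\end{gather*}
and $r^2\lp{H_n}2^2=o(n^2)$. Using these in \eqref{st}, and comparing with \eqref{b2}, we find
\begin{equation}\label{b3}
cy^2+\frac12\int_{\Omega\setminus V}|\nabla_{A_n}u|^2+\frac14\lp{\curl A_n-m_n}2^2+2\pi P\le\kappa n^2+\pi\sum d_B^2+o(n^2).
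\end{equation}
In particular, each term on the left is $O(n^2)$.

\emph{Step 3: $\max|d_B|=o(n)$.} Call a ball exceptional if $d_B<0$ or $b_B\le(s-\gamma)/2$. The sum of $|d_B|$ over the exceptional balls is at most $CP/\he=o(n)$.

Let $B$ be any other ball, with center $x_0$. Then $\zeta_n\ge c\he$ on $B$, so $\dist(B,\partial\Omega)\ge c$. Fix $M>3$. The radii $t\in(r,Mr)$ for which $\partial B(x_0,t)$ meets a ball of $\mathcal B$ have measure at most $2r$. The remaining radii therefore have $dt/t$-measure at least $\log(M/3)$. By \eqref{b3}, one of them satisfies
\[
t\int_{\partial B(x_0,t)}|\nabla_{A_n}u|^2\le\frac{O(n^2)}{\log(M/3)} .
\]
The degree of $u$ on this circle is the sum of the degrees of the enclosed balls, so it is at least $d_B-o(n)$. On the other hand, $2\pi$ times this degree equals
\[
\int_{\partial B(x_0,t)}\hj_n\cdot\tau+\int_{B(x_0,t)}\curl A_n\le\frac{O(n)}{\sqrt{\log(M/3)}}+Mr\,O(n)+\pi M^2 .
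\]
These bounds are uniform in $B$, and the implied constants do not depend on $M$. Letting $\ep\to0$ and then $M\to\infty$ proves the claim.

It follows that $\sum d_B^2=o(n^2)$. By \eqref{b3},
\[
\wk{\nabla_{A_n}u}\le y+\|u\nabla H_n\|_{L^2(V)}+\|\nabla_{A_n}u\|_{L^2(\Omega\setminus V)}\le C\sqrt\kappa\,n+o(n).
\]
This is \eqref{const1}. As before, \eqref{const2} follows from \eqref{triangle} and Lemma \ref{lem:asym}.
\end{proof}

\end{document}
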